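\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newcommand{\ms}{\medskip}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal H}
\renewcommand{\d}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sm}{\setminus}
\newcommand{\dd}{\mathbf d}

\begin{document}

\title{Unique blow-up limits along the boundary for soap films of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We consider minimal sets of dimension $d$ in $\R^n$, with a sliding condition on a
$C^2$ boundary $L$ of dimension $d-1$. We show that if one blow-up limit at a point
of $L$ consists of three half planes that meet along the boundary, then this limit is
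unique and is approached at a power rate. The argument also covers one or two half
planes, so the blow-up limit is unique at all boundary points outside a set of
dimension at most $d-2$. There is no restriction on $d$ or $n$, and the main estimate
holds for every stationary integral varifold whose support contains $L$.

\ms\noindent{\bf R\'esum\'e en Fran\c cais.}
On consid\`ere des ensembles minimaux de dimension $d$ dans $\R^n$, glissant le long
d'un bord $L$ de classe $C^2$ et de dimension $d-1$. Si une limite par explosion en
un point de $L$ est form\'ee de trois demi-plans qui se rencontrent le long du bord,
elle est unique, avec une vitesse de convergence en puissance du rayon. On obtient
l'unicit\'e en tout point du bord hors d'un ensemble de dimension au plus $d-2$.

\ms\noindent{\bf Key words/Mots cl\'es.}
Minimal sets, sliding boundary condition, stationary varifolds, tangent cones,
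Plateau problem.

\tableofcontents

\section{Introduction}\label{S1}

This paper is about the boundary points where a soap film has three sheets that meet
along the boundary itself. Among the blow-up limits that are invariant along the
boundary, this is the one that the monotonicity formula of David \cite{Mono} does not
control: that formula is exact on a $\mathbb Y$-set truncated by the boundary, but not
on a full one. We shall prove uniqueness and decay at such points, in all dimensions
and codimensions.

Let us give the definitions. Throughout, $2\le d<n$, $U\subset\R^n$ is open, and $L$
is a $C^2$ submanifold of dimension $d-1$, closed in $U$. Our sets $E$ are closed in
$U$, have locally finite $\H^d$-measure in $U$, and are coral, which means that $E$ is
the support of $\H^d_{|E}$. A deformation of $E$ in an open set $U'\subset U$ is a
continuous family of maps $\varphi_t:E\to U$, $0\le t\le1$, such that $\varphi_0$ is
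the identity, $\varphi_1$ is Lipschitz, and all the points that move stay at all times
in some compact set $Q\subset U'$.

\begin{defi}\label{t1.1}
The set $E$ is \underline{minimal in $U'$} when
\begin{equation}\label{1.1}
\H^d(E\cap Q)\le \H^d(\varphi_1(E)\cap Q)
\end{equation}
for every deformation in $U'$. It is \underline{sliding minimal} when \eqref{1.1} holds
for the deformations in $U$ such that $\varphi_t(E\cap L)\subset L$ for all $t$.
\end{defi}

The second notion is the one of \cite{Mono}. It implies minimality in $U\sm L$, and so
does the notion used by De Lellis and Glaudo \cite{DG1,DG2}.

\begin{defi}\label{t1.2}
A \underline{book} with $k$ pages is a set $K=\bigcup_{i=1}^k(S+\R_+e_i)$, where the
spine $S$ is a vector space of dimension $d-1$ and the $e_i$ are unit vectors
orthogonal to $S$. It is a \underline{Plateau book} when $e_i\cdot e_l\le-1/2$ for
$i\ne l$.
\end{defi}

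Thus a Plateau book has $k\le3$. In the language of \cite{Mono} it is of type
$\mathbb H$, $\mathbb V$, or $\mathbb Y$, according as $k=1$, $2$, or $3$. A blow-up
limit of $E$ at $q$ is a local Hausdorff limit of sets $r_j^{-1}(E-q)$, with $r_j\to0$.
We measure distances between sets with
\[
d_{q,r}(E,F)=r^{-1}\sup_{p\in E\cap B(q,r)}\dist(p,F)
+r^{-1}\sup_{p\in F\cap B(q,r)}\dist(p,E).
\]

\begin{thm}\label{t1.3}
There is an exponent $\beta=\beta(n,d)>0$ with the following property. Suppose that
$E$ is sliding minimal, or else that $E$ is minimal in $U\sm L$ and contains $L$. If a
blow-up limit $K$ of $E$ at $q\in E\cap L$ is a Plateau book with spine $T_qL$, then
it is the only blow-up limit at $q$, and
\begin{equation}\label{1.2}
d_{q,r}(E,q+K)=O(r^\beta)\quad\text{when } r\to0 .
\end{equation}
This happens at all the points of $E\cap L$, except for a set of Hausdorff dimension
at most $d-2$.
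\end{thm}

The theorem comes from a uniform statement that needs no minimality. Write the points
of $\R^n$ as $p=(y,x)\in\R^{d-1}\times\R^{n-d+1}$, and set $L_0=\{x=0\}$. We shall
assume that in $B(0,10)$,
\begin{equation}\label{1.3}
L \text{ is the graph } x=g(y), \text{ with } g(0)=0,\ Dg(0)=0,\ |D^2g|\le\kappa,
\end{equation}
and that
\begin{equation}\label{1.4}
\begin{gathered}
V \text{ is an integral $d$-varifold in $B(0,10)$, stationary in } B(0,10)\sm L,\\
\text{whose weight $\mu$ satisfies } L\cap B(0,10)\subset\spt\mu .
\end{gathered}
\end{equation}
Let $\omega_d$ be the measure of the unit $d$-disk, and set
$\theta_q(r)=\mu(B(q,r))/(\omega_dr^d)$ and $\Theta(q)=\lim_{r\to0}\theta_q(r)$. For a
book $K$, set $\mu_K=\H^d_{|K}$. Finally let $\dd(\mu,\nu)$ be the supremum of
$|\int f\,d(\mu-\nu)|$ over the $f\in C^2_c(B(0,10))$ with $\|f\|_{C^2}\le1$.

\begin{thm}\label{t1.4}
There are positive constants $\varepsilon$, $\beta$, $C$, that depend only on $n$ and
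$d$, such that the following holds. Assume \eqref{1.3} and \eqref{1.4}, and let $K_0$
be a Plateau book with $k$ pages and spine $L_0$ such that
$\kappa+\dd(\mu,\mu_{K_0})\le\varepsilon$. Then $\Theta\le k/2$ on $L\cap B(0,1)$. At
each point $q$ of the relatively closed set
\[
Z=\{q\in L\cap B(0,1)\,;\,\Theta(q)=k/2\},
\]
the varifold $V$ has a unique tangent cone. This cone is a book $K_q$ of multiplicity
one, with $k$ pages and spine $T_qL$, and for $q,q'\in Z$ and $0<r\le1$,
\begin{equation}\label{1.5}
d_{q,r}(\spt\mu,\,q+K_q)\le Cr^\beta
\quad\text{and}\quad d_{0,1}(K_q,K_{q'})\le C|q-q'|^\beta .
\end{equation}
Moreover, in the region $\{p\in B(q,1)\,;\,\dist(p,L)>C|p-q|^{1+\beta}\}$, $V$ consists
of $k$ disjoint smooth graphs of multiplicity one, one over each page of $q+K_q$, with
gradients at most $C|p-q|^\beta$.
\end{thm}

A slightly rotated $\mathbb Y$ shows that the inclusion in \eqref{1.4} cannot be removed
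from Theorem~\ref{t1.4}. For sliding minimal sets it costs nothing, because of the
following observation.

\begin{pro}\label{t1.5}
If $E$ is sliding minimal, $L$ is connected, and $L\not\subset E$, then each point of
$L$ has a neighborhood where $E$ is minimal with no boundary condition.
\end{pro}

In particular the film of Figure 1.3 in \cite{Mono}, where a thin wall is attached to
only a part of $L$, is not sliding minimal, and neither are its analogues in other
dimensions.

\ms
Let us compare with earlier work. The case $k=1$ belongs to Allard's boundary theorem
\cite{AllB,Bo}, which says more. For $d=2$, David \cite{Dvv} describes sliding almost
minimal sets near cones of type $\mathbb H$ and $\mathbb V$, and also gets the uniqueness
of a blow-up limit of type $\mathbb Y$. His method is specific to dimension $2$. De Lellis
and Glaudo \cite{DG1,DG2} classify the minimal cones in $\R^3$ that contain the boundary
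line, and do not address uniqueness. Fleschler \cite{Fl} proves the uniqueness of books
for area minimizing currents with a multiple boundary. Our main contribution is the
case $k=3$, for all $d$ and for merely stationary varifolds. We include $k\le2$ because
the proof is the same.

Away from the boundary, the regularity near a $\mathbb Y$ is due to Simon \cite{Si};
see also \cite{CES}. His proof uses the monotonicity formula at points of density $3/2$
that are found all along the spine. Here the formula is only available for balls
centered on $L$ or disjoint from $L$, and the triple junction may leave $L$. For instance
$K_0-te_1$, with $t>0$, contains $L_0$ and has density $1$ along it. So we have to work
with one point of density $3/2$.

We use the vector field $\varphi(|p|)(0,x)$ of \cite{Si} and, as in \cite{HS,Si}, the
radial term of the monotonicity formula. The plan is to bound the excess of density by
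its drop between two scales; compare with \cite{Sz,C33} for other cylindrical cones.
There are three main steps. The tilt of $V$ in the directions of $L$ is enough to make
$V$ a union of graphs down to a distance $\rho(y)$ from $L$, with a sharp $L^2$ bound on
$\rho$. Next, the first variation formula has a favorable sign on each page separately,
and this forces the linearized sheets to be linear before we know any boundary condition
for them. Finally, a second blow-up shows that the junction can only move in a cone that
contains no line, so a linear displacement must vanish.

We do not obtain a full analogue of J. Taylor's theorem. The topology of $E$ inside the
cusps of Theorem~\ref{t1.4} is not determined here, and we do not treat almost minimal
sets.

Section~\ref{S2} recalls the standard tools. Sections~\ref{S3} and \ref{S4} contain two
lemmas, on networks and on harmonic functions. The main estimate is proved in
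Sections~\ref{S5} and \ref{S6}, and iterated in Section~\ref{S7}. We return to minimal
sets in Section~\ref{S8}.

\section{Monotonicity and compactness}\label{S2}

Assume \eqref{1.3} and \eqref{1.4}, with $\kappa$ small and $\mu(B(0,9))\le C$. The last
bound follows from $\dd(\mu,\mu_{K_0})\le1$. Denote by $T$ the tangent plane of $V$, and
by $v^\perp$ the component of a vector $v$ orthogonal to $T$. If $f_1,\dots,f_{d-1}$ is
an orthonormal basis of $L_0$, we set
\begin{equation}\label{2.1}
\tau=\sum_l|f_l^\perp|^2 .
\end{equation}

The first variation of a rectifiable varifold that is stationary off $L$, and has locally
finite mass across $L$, is a measure on $L$ with values normal to $L$
(\cite[Section 3.1]{AllB}, and \cite{Bo} for $C^{1,\alpha}$ boundaries). Thus
\begin{equation}\label{2.2}
\int\dv_TX\,d\mu=0\quad\text{for every $C^1_c$ vector field $X$ that is tangent to }L .
\end{equation}
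For $q=(y_q,g(y_q))$, the field $p-q+(0,Dg(y)(y-y_q)-g(y)+g(y_q))$ is tangent to $L$.
Multiplying it by radial cut-offs gives the usual boundary monotonicity formula: for
$q\in L\cap B(0,4)$ and $0<r<s\le5$,
\begin{equation}\label{2.3}
[\theta_q(s)+C_0\kappa s]-[\theta_q(r)+C_0\kappa r]\ge\kappa(s-r)
+c\int_{B(q,s)\sm B(q,r)}\frac{|(p-q)^\perp|^2}{|p-q|^{d+2}}\,d\mu ,
\end{equation}
where $C_0$ and $c>0$ depend only on $n$ and $d$. So $\Theta$ exists and is upper
semicontinuous on $L$, and $\theta_q(r)\le C$. In particular the $t$-neighborhood of
$L\cap B(0,4)$ has mass at most $Ct$. We also have
\begin{equation}\label{2.4}
\mu(B(p,r))\ge cr^d\quad\text{for } p\in\spt\mu\cap B(0,3)\text{ and } r\le1 .
\end{equation}
Indeed, if $\delta=\dist(p,L)>0$, the interior monotonicity formula gives this for
$r\le3\delta$. For larger $r$, apply \eqref{2.3} at a nearest point $q\in L$, where
$\theta_q(2\delta)\ge2^{-d}$. The points of $L$ are obtained as limits, since $\mu(L)=0$.

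We use two theorems of Allard \cite{All}. Stationary integral varifolds with locally
bounded masses have subsequences that converge to stationary integral varifolds. And
where the limit is a smooth surface of multiplicity one, the varifolds are eventually
graphs of multiplicity one over it, and converge smoothly. We apply these away from $L$.
Because of the bound on the mass near $L$, no mass concentrates on the boundary in the
limit, and because of \eqref{2.4} the supports converge too.

\section{Networks that contain the origin}\label{S3}

Let $e_1,\dots,e_k\in\R^{n-d+1}$ be the directions of a Plateau book, and let $\Pi_i$ be
the orthogonal projection on $e_i^\perp$. Set $b=\sum e_i$. Then $|b|\le1$, and $b=0$
when $k=3$. Define a cone $\Gamma$ by
\[
\Gamma=\bigcup_i\R_+(-e_i)\ \text{ if } k=3,\qquad
\Gamma=\R_+b\ \text{ if $k=2$ and } |b|=1,
\]
and $\Gamma=\{0\}$ otherwise. In all cases $\Gamma\cap(-\Gamma)=\{0\}$. In the first two
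cases the $e_i$ are not all collinear, so $z\mapsto(\Pi_iz)_i$ is injective. Hence
\begin{equation}\label{3.1}
\text{if $z,z'\in\Gamma$ and $\Pi_iz=-\Pi_iz'$ for all $i$, then } z=z'=0 .
\end{equation}

\begin{lem}\label{t3.1}
Let $N$ be an integral $1$-varifold in $\R^{n-d+1}$, stationary away from $0$, with mass
at most $Cr$ in $B(0,r)$, and whose support contains $0$. Suppose that outside some ball
$N$ coincides with the union of the $k$ half lines $a_i+\R_+e_i$, with multiplicity one,
where $a_i\perp e_i$. Then there is a $z\in\Gamma$ such that $a_i=\Pi_iz$ for all $i$. If
all the $a_i$ vanish, then $N=\bigcup_i\R_+e_i$, with multiplicity one.
\end{lem}

\begin{proof}
Where it is stationary, $N$ is a locally finite graph with straight edges and integer
multiplicities \cite{AA}. We call vertices the points near which it is not a single line
with constant multiplicity. The degree $2\Theta(z)$ of a vertex $z$ is an integer, and is
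at least $3$.

The mass bound and a cut-off near $0$ show that $\int\dv_T\xi\,dN=0$ when $\xi\in C_c^1$
and $\xi(0)=0$. Testing with fields that are constant on a large ball, we get that
$\int\dv_T\xi\,dN=-b\cdot\xi(0)$ in general. Apply this to
$\xi(x)=(x-z)/\max(|x-z|,\delta)$, cut off far away, and let $\delta$ tend to $0$ and the
cut-off go to infinity. For $z\ne0$ this yields
\begin{equation}\label{3.2}
2\Theta(z)+\int\frac{|(x-z)^\perp|^2}{|x-z|^3}\,dN(x)=k+\frac{b\cdot z}{|z|}\,.
\end{equation}

If $k=3$, then $b=0$, $N$ is stationary everywhere, and the left-hand side of \eqref{3.2}
equals $3$ also for $z=0$. The graph is finite and has an odd number of ends, so some
vertex $z$ has odd degree. By \eqref{3.2} the degree is $3$ and the integral vanishes.
Then all the edges lie on lines through $z$, and $N=z+\bigcup_i\R_+e_i$. Since $N$
contains $0$, we get $z\in\Gamma$. If the $a_i$ vanish, then $z=0$.

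Now let $k\le2$. If there is a vertex $z\ne0$, then \eqref{3.2} forces $k=2$, $|b|=1$,
$z\in\R_+b$, and a vanishing integral. The two ends lie on lines through $z$, so
$a_i=\Pi_iz\ne0$. If there is no such vertex, $N$ is a finite sum of half lines from $0$
and of lines that miss $0$. There is at least one half line, because $0\in\spt N$, and
then no line, because $k\le2$. So $N=\bigcup_i\R_+e_i$.
\end{proof}

\section{A quadratic form on one page}\label{S4}

Fix a smooth nonincreasing function $\varphi$, equal to $1$ on $[0,1]$ and to $0$ on
$[2,+\infty)$. With $r=|p|$ and $\psi(r)=\varphi'(r)/r$, set
\begin{equation}\label{4.1}
G=|x|^2\psi(r)\quad\text{and}\quad G_1=\psi(r)+\frac{|x|^2\psi'(r)}{2r}\,.
\end{equation}
Thus $G_1$ is the derivative of $G$ with respect to $|x|^2$, for $y$ fixed. We identify a
page with $H=\{(y,s)\,;\,s>0\}\subset\R^d$, where $|x|=s$. For a vector-valued function
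$w$ on $H$, set
\begin{equation}\label{4.2}
J(w)=\int_H\Big(\frac12G|\nabla w|^2+G_1|w|^2\Big)
\quad\text{and}\quad R(w)=J(w)+\int_H\varphi(r)|\nabla_yw|^2 .
\end{equation}
Then $J(w)$ is the second order term of the integral of $G$ over the graph of $w$. Notice
that the next lemma assumes no boundary condition.

\begin{lem}\label{t4.1}
Let $w$ be harmonic and homogeneous of degree $1$ on $H$, with $w$ and $\nabla_yw$ in
$L^2(H\cap B(0,3))$. Then $R(w)\ge0$, and $R(w)=0$ if and only if $w$ is linear.
\end{lem}

\begin{proof}
We may assume that $w$ is scalar. By homogeneity, $\nabla_yw$ is square integrable on
bounded subsets of $H$. By interior estimates on Whitney cubes, so is $s\nabla\nabla_yw$,
and hence so is $s\,\d_s^2w=-s\Delta_yw$. Hardy's inequality
$\int_0^1f^2\le2f(1)^2+4\int_0^1s^2(f')^2$, applied to $f=\d_sw$, now gives the same for
$\d_sw$. So $w\in W^{1,2}(S)$, where $S=H\cap\d B(0,1)$.

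Set $m=\int_0^\infty\varphi r^{d-1}dr$. Then $\int\psi r^{d+1}dr=-dm$ and
$\int\psi'r^{d+2}dr=d(d+2)m$, so in polar coordinates
\begin{equation}\label{4.3}
\frac{R(w)}m=\int_S\Big(|\nabla_yw|^2-\frac d2s^2|\nabla w|^2-dw^2
+\frac{d(d+2)}2s^2w^2\Big).
\end{equation}
Let $e$ be the unit vector in the $s$ direction, and consider the field
\[
sr^{-d}\Big(\frac12|\nabla w|^2e-\d_sw\,\nabla w\Big)-\frac d2\,sr^{-d-2}w^2e .
\]
It is homogeneous of degree $1-d$. Thanks to the factor $s$, its flux through
$\{s=\delta,\ 1<r<2\}$ tends to $0$ along a sequence $\delta\to0$. So its divergence has
integral $0$ on $S$. Since $\Delta w=0$ and $p\cdot\nabla w=w$, this says that
\[
\int_S\Big(\frac12|\nabla w|^2-(\d_sw)^2-\frac d2s^2|\nabla w|^2-\frac d2w^2
+\frac{d(d+2)}2s^2w^2\Big)=0 .
\]
We subtract this from \eqref{4.3} and get
\begin{equation}\label{4.4}
\frac{2R(w)}m=\int_S\big(|\nabla w|^2-dw^2\big)=\mathcal Q(w,w),
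\end{equation}
where $\mathcal Q(u,v)=\int_S\big(\nabla_Su\cdot\nabla_Sv-(d-1)uv\big)$.

Both $w$ and $s$ solve $\Delta_Su+(d-1)u=0$, and $s\in W^{1,2}_0(S)$. Hence
$\mathcal Q(w,s)=\mathcal Q(s,s)=0$, and $\mathcal Q(w,w)$ does not change when we replace
$w$ with $w-cs$. Choose $c$ so that $w-cs$ has mean zero on $S$. The first nonzero Neumann
eigenvalue of the hemisphere is $d-1$, and its eigenfunctions are the linear functions of
$y$. The lemma follows.
\end{proof}

\section{The tilt along the boundary controls the sheets}\label{S5}

Keep the assumptions of Section~\ref{S2}, and suppose that $\Theta(0)\ge k/2$. For
$r\le5$, set
\begin{equation}\label{5.1}
\begin{gathered}
W(r)=\theta_0(r)-\frac k2+C_0\kappa r,\\
\Phi(r)=\inf_K\ r^{-d}\int_{B(0,r)}\big(\tau+r^{-2}\dist(p,K)^2\big)\,d\mu ,
\end{gathered}
\end{equation}
where the infimum is over all the books with spine $L_0$ and $k$ pages, with no condition
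on the angles. By \eqref{2.3}, $W$ is nondecreasing and $W(r)\ge\kappa r$. Here is the
main estimate.

\begin{pro}\label{t5.1}
There are constants $\varepsilon_1>0$ and $C_1\ge1$, that depend only on $n$ and $d$, with
the following property. If \eqref{1.3} and \eqref{1.4} hold, $\Theta(0)\ge k/2$, and
$\kappa+\dd(\mu,\mu_{K_0})\le\varepsilon_1$ for some Plateau book $K_0$ with $k$ pages and
spine $L_0$, then
\begin{equation}\label{5.2}
\Phi(1)+W(1)\le\frac12\Phi(4)+C_1\,[W(4)-W(1)].
\end{equation}
\end{pro}

The proof takes this section and the next. Suppose that the proposition fails, and let
$V_j$ be a counterexample with $\varepsilon_1=1/j$ and $C_1=j$. We may assume that $k$ is
fixed and that $V_j$ converges to a Plateau book $K_0$, with directions $e_i$. Set
\begin{equation}\label{5.3}
\lambda_j^2=\Phi_j(1)+W_j(1).
\end{equation}
Then $\lambda_j>0$ and $\lambda_j\to0$. Since $\Phi_j(4)<2\lambda_j^2$, there are books
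$K_j$ such that
\begin{equation}\label{5.4}
\int_{B(0,4)}\big(\tau+\dist(p,K_j)^2\big)\,d\mu_j\le C\lambda_j^2 .
\end{equation}
Any limit of the $K_j$ contains $K_0$, so we can label their directions $e_i^j$ so that
$e_i^j\to e_i$. Since $W_j(4)-W_j(1)\le\lambda_j^2/j$, \eqref{2.3} yields
\begin{equation}\label{5.5}
\kappa_j+\int_{B(0,4)\sm B(0,1)}|p^\perp|^2\,d\mu_j=o(\lambda_j^2).
\end{equation}
We shall prove that $\Phi_j(1)+W_j(1)=o(\lambda_j^2)$ along a subsequence, which
contradicts \eqref{5.3}. We always take $j$ large, and often omit it from the notation.
Constants may depend on the sequence, but not on $j$.

For $|y|\le5/2$, set
\begin{equation}\label{5.6}
M(y)=\sup_{\lambda\le r\le1}r^{\frac32-d}\int_{B((y,0),r)}\tau\,d\mu
\quad\text{and}\quad\rho(y)=\lambda+M(y)^{1/2}.
\end{equation}
Bound the supremum by a sum over dyadic radii $r$. By Fubini's theorem and \eqref{5.4},
each term has integral at most $Cr^{\frac32-d}r^{d-1}\lambda^2=Cr^{1/2}\lambda^2$.
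Therefore
\begin{equation}\label{5.7}
\int_{|y|\le5/2}\rho(y)^2\,dy\le C\lambda^2 .
\end{equation}

Let $\eta>0$ be a small constant that depends only on $n$ and $d$. For $|y|\le5/2$ and
$\lambda\le r\le1/4$, we say that $(y,r)$ is \underline{good} when the restriction of $V$
to
\[
\Omega(y,r)=\{(y',x)\,;\,|y'-y|<r,\ r/2<|x|<2r\}
\]
is the union, with multiplicity one, of $k$ smooth graphs
\[
(y',s)\mapsto\big(y',\,se_i^j+u_i(y',s)\big),\qquad
u_i\perp e_i^j,\quad |u_i|\le\eta r,\quad|\nabla u_i|\le\eta ,
\]
whose domains contain $\{|y'-y|<r,\ 0.6r<s<1.9r\}$. Since $|g|\le C\kappa=o(\lambda^2)$,
the set $\Omega(y,r)$ does not meet $L$, so these graphs are minimal. The functions $u_i$
that come from different good pairs agree on their common domain. Set
\[
D(y,r)=\{(y',s)\,;\,|y'-y|\le r/2,\ 0.7r\le s\le1.5r\}.
\]

\begin{lem}\label{t5.2}
Let $r_0\ge\lambda$, and suppose that $(y,r)$ is good for all $r\in(r_0,1/4]$. Then for
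$r_0<r\le t\le1/4$,
\begin{equation}\label{5.8}
|u_i|\le C\rho(y)\quad\text{and}\quad|\nabla u_i|\le C\rho(y)r^{-3/4}
\quad\text{on } D(y,r),
\end{equation}
\begin{equation}\label{5.9}
|u_i(y,r)-u_i(y,t)|\le C\rho(y)\,t^{1/4}.
\end{equation}
\end{lem}

\begin{proof}
The function $u=u_i$ solves the minimal surface system $\sum\gamma^{ab}\d_{ab}u=0$, where
$(\gamma^{ab})$ is the inverse of the induced metric. Since $\eta$ is small, $u$ has the
usual scale invariant interior bounds of all orders. Differentiating in $y$, we see that
$\nabla_yu$ solves a homogeneous linear elliptic system whose coefficients satisfy such
bounds. On the graph, $\tau$ is comparable to $|\nabla_yu|^2$. Since
$\Omega(y,r)\subset B((y,0),3r)$, interior estimates give
\[
|\nabla_yu|+r|\nabla\nabla_yu|\le C\Big(r^{-d}\int_{\Omega(y,r)}\tau\,d\mu\Big)^{1/2}
\le C\rho(y)r^{-3/4}\quad\text{on }D(y,r).
\]
The system expresses $\d_s^2u$ in terms of $\nabla\nabla_yu$, so
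$|\nabla^2u|\le C\rho(y)r^{-7/4}$ on $D(y,r)$. On $D(y,1/4)$ we also have
$|u|+|\nabla u|\le C\lambda$, by \eqref{5.4} and interior estimates. Integrate twice in
$s$, from $(y,1/4)$ down to $(y,r)$. This gives \eqref{5.9}, and \eqref{5.8} at the point
$(y,r)$. The bound on $\nabla^2u$ extends \eqref{5.8} to $D(y,r)$.
\end{proof}

\begin{lem}\label{t5.3}
Let $|y_j|\le5/2$ and $r_j\to0$ be such that $\lambda_j\le r_j$ and $\rho_j(y_j)/r_j$ is
bounded. Then a subsequence of $r_j^{-1}(V_j-(y_j,0))$ converges to a product
$\R^{d-1}\times N$. Here $N$ is an integral $1$-varifold that is stationary away from $0$,
has mass at most $Cr$ in $B(0,r)$, and contains $0$ in its support.
\end{lem}

\begin{proof}
The rescaled boundaries tend to $L_0$, because $\kappa_j/r_j\to0$. By Section~\ref{S2}, a
subsequence converges to an integral varifold $V_\infty$ that is stationary off $L_0$ and
has mass at most $Cr^d$ in balls of radius $r$ centered on $L_0$. Its support contains
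$L_0$, by \eqref{1.4} and \eqref{2.4}. For $\ell\ge1$,
\[
r_j^{-d}\int_{B((y_j,0),\ell r_j)}\tau\,d\mu_j
\le\ell^d\rho_j(y_j)^2r_j^{-3/2}\le C\ell^dr_j^{1/2},
\]
which tends to $0$. So almost every tangent plane of $V_\infty$ contains $L_0$. Testing
stationarity with fields parallel to $L_0$ and supported off $L_0$, we find that the
weight of $V_\infty$ is invariant under translations along $L_0$. Thus
$V_\infty=\R^{d-1}\times N$. Slicing shows that $N$ is integral, and product test fields
show that it is stationary away from $0$.
\end{proof}

\begin{lem}\label{t5.4}
There is a constant $A\ge1$ such that for $j$ large, $(y,r)$ is good whenever $|y|\le5/2$
and $A\rho(y)<r\le1/4$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, we can find $y_j$ such that the supremum $r_j$ of the
radii $r\in[\lambda_j,1/4]$ for which $(y_j,r)$ is not good satisfies
$r_j/\rho_j(y_j)\to+\infty$. By Allard's regularity theorem and because $V_j\to K_0$, we
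have $r_j\to0$. Let $N$ be given by Lemma~\ref{t5.3}.

Lemma~\ref{t5.2} applies with $r_0=r_j$. By \eqref{5.8}, $u_i/r_j$ and $\nabla u_i$ tend
to $0$ on $D(y_j,\ell r_j)$ for each $\ell>1$. So $N$ coincides with $\bigcup_i\R_+e_i$
in $\{|x|>1\}$, and then everywhere by Lemma~\ref{t3.1}. That is, the rescaled varifolds
converge to $K_0$. By Allard's theorem again, $(y_j,r)$ is good for all
$r\in[r_j/2,r_j]$ when $j$ is large. This contradicts the definition of $r_j$.
\end{proof}

We can now show that a thin neighborhood of $L_0$ contributes little to the quantities
that interest us. Pick a smooth function $\chi(y,\sigma)\ge0$, compactly supported in
$\{|y|<1/2,\ 0.9<\sigma<1.1\}$, such that $\iint\chi\,dy\,d\sigma/\sigma=1$. Set
\[
\zeta_t(p)=\int_{|x|/t}^{+\infty}\int\chi(y',\sigma)\,dy'\,\frac{d\sigma}\sigma .
\]
Thus $\zeta_t=1$ for $|x|\le0.9t$ and $\zeta_t=0$ for $|x|\ge1.1t$.

\begin{lem}\label{t5.5}
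For $\lambda\le t\le1/4$, and with $G$ as in \eqref{4.1},
\begin{equation}\label{5.10}
\Big|\int G\zeta_t\,d(\mu-\mu_{K_j})\Big|
+\int_{B(0,2)}\dist(p,K_j)^2\zeta_t\,d\mu\le Ct\lambda^2 .
\end{equation}
\end{lem}

\begin{proof}
On the support of $\zeta_\lambda$ we have $|G|+\dist(p,K_j)^2\le C\lambda^2$, and the mass
of this set in $B(0,2)$ is at most $C\lambda$. So \eqref{5.10} holds for $t=\lambda$. Next
set $\chi_{y,r}(y',x)=\chi((y'-y)/r,|x|/r)$, and observe that
\[
\zeta_t-\zeta_\lambda=\int_\lambda^t\int\chi_{y,r}\,dy\,\frac{dr}{r^d}\,.
\]
Only the points $|y|\le5/2$ matter in $B(0,2)$. By \eqref{5.7}, it is enough to check that
\begin{equation}\label{5.11}
\Big|\int G\chi_{y,r}\,d(\mu-\mu_{K_j})\Big|+\int\dist(p,K_j)^2\chi_{y,r}\,d\mu
\le Cr^d\rho(y)^2 .
\end{equation}
If $r\le A\rho(y)$, this holds because the integrands are at most $Cr^2$ and the masses at
most $Cr^d$. Otherwise, Lemmas~\ref{t5.4} and \ref{t5.2} apply. On each graph,
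$|x|^2=s^2+|u_i|^2$ and the area element is $1+O(|\nabla u_i|^2)$. The function
$G\chi_{y,r}$ depends only on $y'$ and $|x|^2$. It is $O(r^2)$, and its derivative with
respect to $|x|^2$ is $O(1)$. So the left-hand side of \eqref{5.11} is at most
$C\sum_i\int_{D(y,r)}(|u_i|^2+r^2|\nabla u_i|^2)$, and we conclude with \eqref{5.8}.
\end{proof}

\section{Two blow-ups give the main estimate}\label{S6}

We continue the proof of Proposition~\ref{t5.1}. For each $t>0$ and for $j$ large,
Allard's theorem says that in $B(0,7/2)\cap\{|x|>t\}$, $V_j$ is a union of $k$ graphs
$u_i^j$ over the pages of $K_j$, that tend smoothly to $0$. By \eqref{5.4} and interior
estimates, we may assume that $u_i^j/\lambda_j$ converges smoothly, on compact subsets of
$H\cap B(0,3)$, to a harmonic function $w_i$ with values in $e_i^\perp$. On these graphs
$\tau/\lambda_j^2$ tends to $|\nabla_yw_i|^2$. By Fatou's lemma, $w_i$ and $\nabla_yw_i$
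lie in $L^2$, and
\begin{equation}\label{6.1}
\sum_i\int_H\varphi|\nabla_yw_i|^2\le\liminf_j\lambda_j^{-2}\int\varphi\tau\,d\mu_j .
\end{equation}
Similarly, $|p^\perp|/\lambda_j$ tends to $|w_i-p\cdot\nabla w_i|$. By \eqref{5.5}, the
harmonic function $w_i-p\cdot\nabla w_i$ vanishes for $1<|p|<3$, and hence identically.
So $w_i$ is homogeneous of degree $1$, and Lemma~\ref{t4.1} applies to it.

\ms
First we show that each $w_i$ is linear. The field $\varphi(|p|)(0,x-g(y))$ vanishes on
$L$. By \eqref{2.2}, the field $X=\varphi(|p|)(0,x)$ thus satisfies
$\int\dv_TX\,d\mu=O(\kappa)$. Identify $x$ with $(0,x)$. We have $\dv_Tx=1+\tau$, and the
tangential part of $p$ has scalar product $|x|^2-p^\perp\cdot x^\perp$ with $x$. So
\[
\dv_TX=\varphi\tau+\varphi+G-\psi(|p|)\,p^\perp\cdot x^\perp .
\]
Here $\psi$ is supported in $[1,2]$, and $|x^\perp|\le|p^\perp|+|y|\tau^{1/2}$. By
\eqref{5.4} and \eqref{5.5}, the integral of the last term is $o(\lambda^2)$. The same
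computation on the book gives $\int(\varphi+G)\,d\mu_{K_j}=0$. We subtract and get
\begin{equation}\label{6.2}
\int\varphi\tau\,d\mu+\int\varphi\,d(\mu-\mu_{K_j})+\int G\,d(\mu-\mu_{K_j})=o(\lambda^2).
\end{equation}
Since $W$ is nonnegative and nondecreasing, the second term is
\[
\omega_d\int_1^2-\varphi'(r)\,r^d\Big(\theta_0(r)-\frac k2\Big)dr
\ge\omega_dW(1)-C\kappa .
\]
For the third term, write $G=G\zeta_t+G(1-\zeta_t)$. The first part is controlled by
\eqref{5.10}. For the second part we expand to second order on the graphs. After division
by $\lambda_j^2$, the limit is $\sum_iJ(w_i)$, with $G$ replaced by $G(1-\zeta_t)$ and
$G_1$ by the derivative of $G(1-\zeta_t)$ with respect to $|x|^2$. These coefficients are
bounded uniformly in $t$, and $w_i,\nabla w_i\in L^2$. So we may let $t$ tend to $0$, and
$\lambda_j^{-2}\int G\,d(\mu_j-\mu_{K_j})$ tends to $\sum_iJ(w_i)$. Now \eqref{6.2} yields
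\begin{equation}\label{6.3}
\limsup_j\lambda_j^{-2}\Big[\int\varphi\tau\,d\mu_j+\omega_dW_j(1)\Big]\le-\sum_iJ(w_i).
\end{equation}
Since $W_j(1)\ge0$, \eqref{6.1} and \eqref{6.3} imply that $\sum_iR(w_i)\le0$. By
Lemma~\ref{t4.1}, $R(w_i)=0$ and
\begin{equation}\label{6.4}
w_i(y,s)=a_i(y)+sv_i,\quad\text{with $a_i$ linear and } v_i\in e_i^\perp .
\end{equation}

\ms
Next we claim that all the $a_i$ vanish. If not, choose a closed ball
$B'\subset\{|y|<1\}$ on which $\sum_i|a_i|>0$. By \eqref{5.7} and Chebyshev's inequality,
there is a constant $A'$ and there are points $y_j\in B'$ such that
\[
\rho_j(y_j)+\rho_j(-y_j)\le A'\lambda_j .
\]
We may assume that $y_j\to y\in B'$. Apply Lemma~\ref{t5.3} at $y_j$, with
$r_j=\lambda_j$, and let $N$ be the resulting network.

Fix $\ell>AA'$. By Lemma~\ref{t5.4}, we can apply Lemma~\ref{t5.2} with
$r=\ell\lambda_j$. By \eqref{5.8}, $\nabla u_i^j$ tends to $0$ on $D(y_j,\ell\lambda_j)$.
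By \eqref{5.9} and \eqref{6.4}, for each fixed $t\in(0,1/4]$,
\[
\limsup_j\big|\lambda_j^{-1}u_i^j(y_j,\ell\lambda_j)-a_i(y)-tv_i\big|\le CA't^{1/4}.
\]
We let $t$ tend to $0$, and find that outside a ball $N$ is the union of the half lines
$a_i(y)+\R_+e_i$. By Lemma~\ref{t3.1}, there is a $z\in\Gamma$ such that $a_i(y)=\Pi_iz$
for all $i$. The same argument at $-y_j$ gives $z'\in\Gamma$ such that $-a_i(y)=\Pi_iz'$.
By \eqref{3.1}, $z=0$, which contradicts the choice of $B'$. This proves the claim.

\ms
Now $\nabla_yw_i=0$, so $J(w_i)=R(w_i)=0$, and \eqref{6.3} says that
\begin{equation}\label{6.5}
\int_{B(0,1)}\tau\,d\mu_j+W_j(1)=o(\lambda_j^2).
\end{equation}
Let $K'_j$ be the book whose directions are those of the vectors $e_i^j+\lambda_jv_i$.
Since $w_i=sv_i$, we have $\dist(p,K'_j)=o(\lambda_j)$ uniformly on
$\spt\mu_j\cap B(0,1)\cap\{|x|\ge0.9t\}$, for each $t>0$. On the rest of $B(0,1)$ we use
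\eqref{5.10} and the inequality $\dist(p,K'_j)\le\dist(p,K_j)+C\lambda_j|x|$. This gives
\[
\limsup_j\lambda_j^{-2}\int_{B(0,1)}\dist(p,K'_j)^2\,d\mu_j\le Ct .
\]
Since $t$ is arbitrary, this and \eqref{6.5} show that $\Phi_j(1)+W_j(1)=o(\lambda_j^2)$.
This contradicts \eqref{5.3}, and Proposition~\ref{t5.1} follows. \qed

\section{Decay and uniqueness of the tangent cone}\label{S7}

We now prove Theorem~\ref{t1.4}. Let $q\in L\cap B(0,1)$ be such that $\Theta(q)\ge k/2$.
After a translation, a rotation by an angle $O(\kappa)$, and a dilation by $2$, we may
assume that $q=0$, at the price of replacing $\varepsilon$ with $C\varepsilon$.

Define $\mu_r$ by $\int f\,d\mu_r=r^{-d}\int f(p/r)\,d\mu$. For $r\le1$, the corresponding
varifold satisfies \eqref{1.3} and \eqref{1.4} with the constant $\kappa r$. Let $f$ be as
in the definition of $\dd$. We apply \eqref{2.2} to $f(p)p$, corrected as above
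\eqref{2.3}, and get that for $r\le1/4$,
\[
r\frac{d}{dr}\int f\,d\mu_r=-\int(d\cdot f+p\cdot\nabla f)\,d\mu_r
=-\int p^\perp\cdot\nabla f\,d\mu_r+O(\kappa r).
\]
By \eqref{2.3} and the Cauchy--Schwarz inequality,
\begin{equation}\label{7.1}
\dd(\mu_s,\mu_r)\le C\int_s^rW(10t)^{1/2}\,\frac{dt}t\quad\text{for }0<s<r\le1/4 .
\end{equation}

Set $\Psi=\Phi+(1+C_1)W$, and define $\beta_0>0$ by $4^{-2\beta_0}=C_1/(1+C_1)\ge1/2$.
Then \eqref{5.2}, applied to $\mu_r$, says that
\begin{equation}\label{7.2}
\Psi(r)\le4^{-2\beta_0}\Psi(4r)\quad\text{as soon as }\
\kappa r+\dd(\mu_r,\mu_{K_0})\le\varepsilon_1 .
\end{equation}
By compactness, $\delta=\Psi(1)+W(5)$ is as small as we want if $\varepsilon$ is small.
Also $\dd(\mu_{1/4},\mu_{K_0})\le C\varepsilon$, because $K_0$ is a cone.

Suppose that the condition in \eqref{7.2} holds for $r=1,4^{-1},\dots,4^{-l}$. Then
$\Psi(4^{-i})\le\delta\,4^{-2i\beta_0}$ for $i\le l$. Since $W$ is nondecreasing,
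$W(t)\le C\delta t^{2\beta_0}$ for $4^{-l-1}\le t\le5$. By \eqref{7.1},
$\dd(\mu_r,\mu_{K_0})\le C\varepsilon+C\delta^{1/2}$ for $r=4^{-l-1}$, with $C$ independent
of $l$. If $\varepsilon$ is small enough, the condition thus holds for this radius too. By
induction it holds for all $l$, and
\begin{equation}\label{7.3}
W(r)\le C\delta r^{2\beta_0}\ \text{ for } r\le5,\qquad \Phi(4^{-l})\to0 .
\end{equation}

In particular $\Theta(0)=k/2$, which proves the bound on the density. The set $Z$ is then
relatively closed, by upper semicontinuity. By \eqref{7.1} and \eqref{7.3}, $\mu_r$ has a
limit $\nu$, with
\begin{equation}\label{7.4}
\dd(\mu_r,\nu)\le Cr^{\beta_0}\quad\text{and}\quad
\dd(\nu,\mu_{K_0})\le C\varepsilon+C\delta^{1/2}.
\end{equation}
So the tangent cone is unique. Since $\Phi(4^{-l})\to0$, it is supported in a book with at
most $k$ pages. By the constancy theorem its multiplicity is a constant integer on each
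page. The second half of \eqref{7.4} then forces $k$ distinct pages of multiplicity one,
close to those of $K_0$. This book is $K_q$.

The remaining statements follow from \eqref{7.4}, with a smaller exponent $\beta$. Testing
it on bump functions and using \eqref{2.4}, we get the first half of \eqref{1.5}, with the
exponent $\beta_0/(d+2)$. The second half follows by comparing the first half at $q$ and
at $q'$, at a scale comparable to $|q-q'|^{1/2}$.

Finally let $p$ be a point of $\spt\mu$ or of $q+K_q$. Set $r=|p-q|$ and
$\sigma=\dist(p,L)$, and suppose that $\sigma>Cr^{1+\beta}$ with $C$ large. Since
$\sigma\le r$, this forces $r$ to be small. In $B(p,\sigma/4)$, rescaled to unit size, the
varifold is stationary, and its weight differs from that of the book by at most
$Cr^{\beta_0}(r/\sigma)^{d+2}\le Cr^{\beta_0/2}$ against $C^2$ test functions of norm
one, provided that $\beta$ is small. In that ball the book is a single plane. Allard's
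regularity theorem and interior estimates give the announced graph and the bound on its
gradient. This proves Theorem~\ref{t1.4}. \qed

\section{Consequences for minimal sets}\label{S8}

\begin{proof}[Proof of Proposition~\ref{t1.5}]
Let $q\in L$. Since $L$ is connected, some embedded disk in $L$ contains both $q$ and a
point of $L\sm E$. On a neighborhood of this disk we choose $C^1$ coordinates $(y,x)$,
with $|y|<3$ and $|x|<1$, such that $L=\{x=0\}$, $q$ lies in $\{|y|<1/2\}$, and
$E\cap L\subset\{|y|\ge\gamma\}$ for some $\gamma\in(0,1)$.

Let $B$ be a small Euclidean ball centered at $q$, whose closure lies in $\{|y|<1\}$. The
last map of a deformation of $E$ in $B$ extends to a Lipschitz map $h$ of $\R^n$ that is
the identity outside $B$ and maps $B$ to itself. We want to approximate $h(E)$ by sliding
competitors.

For $\delta$ small, set $T=\{|y|\le1,\ |x|\le\delta\}$ and
$T'=\{|y|\le2,\ |x|\le2\delta\}$. Let $f(y)=y/\max(\gamma,|y|)$ for $|y|\le1$, and $f(y)=y$
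otherwise. Let $\alpha$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on
$[0,1]$ and to $0$ on $[2,+\infty)$. Define
\[
\begin{aligned}
F_1(y,x)&=\big(y+\alpha(2|x|/\delta)(f(y)-y),\ x\big),\\
F_2(y,x)&=\big(y,\ [1-\alpha(|y|)\,\alpha(|x|/\delta)]\,x\big),
\end{aligned}
\]
and extend both maps by the identity. The map $F_1$ only moves points of $T$, keeps them
in $T$, and sends $E\cap L$ into $L\sm\{|y|<1\}$. The map $F_2$ only moves points of $T'$,
fixes $L$, and sends $T$ into $L$. Its Lipschitz constant does not depend on $\delta$.

Follow the linear homotopies from the identity to $F_1$ and to $F_2$ (in the coordinates),
and then to $h$. This is a sliding deformation, because after the first step the points
of $E\cap L$ lie outside $B$. Its last map is $h\circ F_2\circ F_1$, and
\[
h\circ F_2\circ F_1(E)\subset h(E)\cup h(L)\cup h(F_2(E\cap T')).
\]
Here $h(L)$ is $\H^d$-null. The last set has measure at most $C\H^d(E\cap T')$, which
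tends to $0$ with $\delta$ because $\H^d(L)=0$. We apply \eqref{1.1}, let $\delta$ tend to
$0$, and get \eqref{1.1} for $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1.3}]
In both cases $E$ is minimal in $U\sm L$. Hence it is rectifiable \cite{Alm}, and it
defines a varifold $V$ of multiplicity one that is stationary off $L$. By
Section~\ref{S2}, the blow-up limits of $E$ at $q\in E\cap L$ are the supports of the
tangent cones of $V$. Local Hausdorff limits of coral minimal sets are minimal, and their
Hausdorff measures converge (\cite[Theorems 3.4 and 4.1]{Limits} and
\cite[Lemma 3.12]{Holder}). So these cones have multiplicity one, and are minimal in
$\R^n\sm T_qL$.

Suppose that one of them is a Plateau book $K$ with spine $T_qL$ and $k$ pages. Then
$\Theta(q)=k/2$. If $E$ contains a neighborhood of $q$ in $L$, a suitable rescaling of $V$
satisfies the assumptions of Theorem~\ref{t1.4}, and \eqref{1.2} follows. Otherwise $E$ is
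sliding minimal. By Proposition~\ref{t1.5}, applied in a small ball, $V$ is stationary
across $L$ near $q$. Then $K$ is a plane or of type $\mathbb Y$, and \eqref{1.2} follows
from interior regularity. Indeed, a stationary integral varifold with such a tangent cone
of multiplicity one is, near the point, a smooth surface in the first case \cite{All}, and
a union of three $C^{1,\alpha}$ sheets with a common boundary in the second \cite{Si}.

It remains to bound the exceptional set. Consider a tangent cone at $q$. By the
monotonicity formula on $T_qL$, the points of $T_qL$ where its density equals the density
at the origin form a vector space, along which the cone is invariant. Almgren's
stratification theorem, in the form of \cite{Wh} and applied to the upper semicontinuous
function $\Theta$ on $L$, says that outside a set of dimension at most $d-2$ this vector
space is all of $T_qL$ for at least one tangent cone. That cone is then a book.

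We check that it is a Plateau book. If $e_1\cdot e_2>-1/2$, the Steiner tree of
$\{0,e_1,e_2\}$ has length less than $2$. So for $\delta$ small, we can deform the two
segments $[\delta e_i,e_i]$, with their endpoints fixed and inside the half space
$\{x\cdot(e_1+e_2)>0\}$, onto a set of smaller total length. Do this in the slices
$|y|\le\ell$, and return to the identity for $\ell\le|y|\le\ell+1$. This deformation stays
away from the spine. It gains $c\ell^{d-1}$ and loses at most $C\ell^{d-2}$, which
contradicts the minimality of the cone for $\ell$ large. The theorem follows.
\end{proof}

The last argument also applies to the books $K_q$ of Theorem~\ref{t1.4}, when $V$ comes
from a set that is minimal off $L$. For $k=3$, their pages then make angles of exactly
$2\pi/3$ at every point of $Z$.

\end{document}
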